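\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\lea}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}

\title[Degenerate Navier--Stokes equations with fast decay]{Local well-posedness of the 2D full compressible Navier--Stokes equations with degenerate transport coefficients and rapidly decaying or compactly supported density}
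\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem in $\R^2$ for a polytropic gas whose viscosities and heat conductivity are proportional to $\theta^\nu$, with $0<\delta=(\gamma-1)\nu<1$. Cao and Jiang solved it locally in time for $\gamma+\delta\le2$ and densities decaying no faster than $|x|^{-1/(1-\delta)}$. We prove local existence and uniqueness with no condition on $\gamma+\delta$ and no limit on the speed of decay. All power laws and Gaussians are allowed. So are compactly supported densities with vacuum regions of any shape, if they vanish to high enough order. The initial entropy is only bounded, and the initial velocity is H\"older continuous and vanishes with the density. Beyond the rate $|x|^{-2/(1-\delta)}$ the temperature becomes uniformly positive at once, and we find the power of $t$ at which it rises.
\end{abstract}
\maketitle

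\section{Introduction}

A viscous, heat-conducting gas in the plane obeys
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb T,\\
&(\rho\mathcal E)_t+\dv(\rho\mathcal Eu+Pu)=\dv(\mathbb Tu)+\dv(\kappa\nabla\theta).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$, and $\mathcal E=c_v\theta+\frac12|u|^2$. The pressure $P$ and the entropy $S$ are given by
\[
P=R\rho\theta=Ae^{S/c_v}\rho^\gamma,\qquad c_v=R/(\gamma-1),\qquad A,R>0,\quad\gamma>1 .
\]
Kinetic theory leads to transport coefficients that are powers of the temperature:
\begin{equation}\label{coef}
\mathbb T=\theta^\nu Q(\nabla u),\qquad\kappa=\hbar\theta^\nu,\qquad Q(M)=\alpha(M+M^\top)+\beta(\tr M)I .
\end{equation}
We assume throughout that
\begin{equation}\label{par}
\alpha>0,\qquad\alpha+\beta\ge0,\qquad\hbar>0,\qquad0<\delta=(\gamma-1)\nu<1 .
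\end{equation}

For constant coefficients, local strong solutions with vacuum were constructed by Cho and Kim \cite{CK} in three dimensions; for the planar Cauchy problem see Wang \cite{W}. Li and Xin showed that the entropy stays bounded if the density decays no faster than $|x|^{-2}$ \cite{LX1,LX2}. In one dimension they also proved that faster decay makes the entropy unbounded immediately, and that decay at least as fast as $|x|^{-4}$ makes the temperature uniformly positive \cite{LX3}.

Under \eqref{coef}, a gas with bounded entropy loses both inertia and dissipation at the vacuum, and local existence itself is in question. For isentropic flow with $0<\delta<1$, see Xin and Zhu \cite{XZ} and Li, L\"u and Yuan \cite{LLY}. Duan, Xin and Zhu treated the full system in $\R^3$, without \cite{DXZ1} and with \cite{DXZ2} heat conduction. The closest work is that of Cao and Jiang \cite{CJ} in $\R^2$. They assume $\gamma+\delta\le2$, data of $H^3$ type, and seven compatibility conditions.

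All these results on the degenerate system need a positive, slowly decaying density. In \cite{CJ,DXZ2} one has $\nabla\rho_0^{\delta-1}\in L^\infty$, hence $\rho_0\ge c(1+|x|)^{-1/(1-\delta)}$. In the plane this excludes finite mass whenever $\delta\le\frac12$, as is the case for air. The introduction of \cite{DXZ2} asks whether the phenomenon of \cite{LX3} occurs for the degenerate system. Here we construct planar solutions in the regime of fast decay and show that it does occur for them.

We write $\jb x=(1+|x|^2)^{1/2}$, $|f|_p=\|f\|_{L^p(\R^2)}$ and $H(M)=Q(M):M$. In $L^pL^q$ the first exponent refers to time. The relation $f\asymp g$ means $C^{-1}g\le f\le Cg$.

\begin{definition}
A triple $(\rho,u,\theta)$ of bounded continuous functions on $(0,T]\times\R^2$, with $\rho\ge0$ and $\theta>0$, is a \emph{strong solution} with data $(\rho_0,u_0,\theta_0)$ if
\begin{enumerate}
\item $\rho_t,\nabla\rho,u_t,\theta_t,\nabla^2u,\nabla^2\theta\in L^2_{loc}((0,T];L^4_{loc})$ and \eqref{ns} holds almost everywhere;
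\item $(\rho,\rho u,\rho\theta)(t)\to(\rho_0,\rho_0u_0,\rho_0\theta_0)$ in $L^1_{loc}$ as $t\to0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{par}. There is $\epsilon_\nu>0$, depending only on $\nu$, with the following property. Let
\[
0<\sigma\le\tfrac14,\qquad-\tfrac12\le b\le\tfrac{1-\delta}2,\qquad\ell=1-\delta-2b\ge0 .
\]
Let $\rho_0\ge0$, $\rho_0\not\equiv0$, be Lipschitz and tend to zero at infinity. Suppose that
\begin{gather}
|\nabla\rho_0|\le C_0\rho_0^{1+b},\qquad C_0^{-1}\rho_0^{\gamma-1}\le\theta_0\le C_0\rho_0^{\gamma-1},\label{A1}\\
|u_0|\le C_0\rho_0^{\frac{\gamma-1}2+\ell\sigma},\qquad
|u_0(x)-u_0(x')|\le C_0\rho_0(x)^{\frac{\gamma-1}2+(1-\delta)\sigma}|x-x'|^{2\sigma},\label{A2}
\end{gather}
the last inequality whenever $\rho_0(x')\le\rho_0(x)$. If $\ell>0$, suppose also that
\begin{equation}\label{A3}
\jb x\rho_0^{b+\epsilon}\in L^\infty\quad\text{for some $\epsilon$ with}\quad\max(0,-b)<\epsilon\le\epsilon_\nu\sigma\ell^2/\gamma .
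\end{equation}
Then \eqref{ns} has a strong solution on some interval $(0,T_*]$, whose flow $X$ satisfies $|\nabla X-I|\le\frac12$. It is regular in the sense of Definition \ref{reg}, and it is the only regular solution. Moreover:
\begin{enumerate}
\item If $\ell=0$, then $S$ and $\rho^{-(\gamma-1)/2}u$ are bounded on $(0,T_*]\times\R^2$.
\item If $\ell>0$, then mass, momentum and energy are finite and conserved, and
\begin{equation}\label{temp}
C^{-1}t^{\frac{\gamma-1}{\ell-3\epsilon}}\le\theta\le C\big(\rho^{\gamma-1}+t^{\frac{\gamma-1}\ell}\big)\quad\text{on }(0,T_*]\times\R^2 .
\end{equation}
In particular, at each positive time $S\to+\infty$ as $\rho\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{ex}
The following densities are admissible. In each case $S_0$ may be any bounded measurable function, and one may take $u_0=\rho_0^{(\gamma+1)/2}v$ with any $v\in W^{1,\infty}$.
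\begin{enumerate}
\item $\rho_0=\jb x^{-q}$ for \emph{every} $q>0$. For $q\le\frac2{1-\delta}$ take $\ell=0$. For larger $q$ take $b=1/q$ and any small $\epsilon$. In the latter case $\inf_x\theta=t^{(\gamma-1)/(1-\delta-2/q)+o(1)}$ as $t\to0$.
\item $\rho_0=e^{-|x|}$, $e^{-|x|^2}$, $\exp(-e^{|x|})$, or the bump function equal to $\exp(-1/(1-|x|^2))$ in the unit disc. Take $b=-\epsilon/2$ and any small $\epsilon$. Here $\inf_x\theta=t^{(\gamma-1)/(1-\delta)+o(1)}$.
\item $\rho_0=f^n$, where $f\ge0$ is any nonzero Lipschitz function with $\jb xf\in L^\infty$ and $n\ge8\gamma/(\epsilon_\nu(1-\delta)^2)$. Take $b=-1/n$, $\epsilon=2/n$, $\sigma=\frac14$. The vacuum set needs no regularity. For $\gamma$ close to $1$, depending on $\nu$, this includes the physical vacuum profile $\rho_0^{\gamma-1}=\operatorname{dist}(x,\R^2\setminus\mathcal O)$ of any bounded open set $\mathcal O$.
\end{enumerate}
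\end{remark}

\begin{remark}
All data of \cite[Theorem 1.1]{CJ} satisfy our hypotheses with $\ell=0$, $\sigma=\frac14$. For those data $\rho_0$ is bounded and tends to zero, $S_0\in L^\infty$, and $\nabla\rho_0^{\delta-1}\in L^\infty$. This gives \eqref{A1}. Put $h=\rho_0^{\delta-1}$. Two of their compatibility conditions say that $h^{1/2}u_0$ and $h^{3/2}\dv Q(\nabla u_0)$ lie in $L^2$. The interior $H^2$ estimate then bounds $y\mapsto u_0(x+\sqrt{h(x)}\,y)$ in $C^{1/2}$, on a small fixed disc, by $C\rho_0(x)^{1-\delta}$. Since $1-\delta\ge\gamma-1$ there, \eqref{A2} follows. We do not reprove the higher Sobolev regularity that \cite{CJ} obtains for its smoother data.
\end{remark}

\begin{remark}
The proof never uses $R=(\gamma-1)c_v$. It therefore applies to any polytropic gas with $\nu>0$ when $\theta_0\asymp\rho_0^p$ for some $0<p<1/\nu$. One replaces $\gamma-1$ by $p$ in all exponents, and $S$ by $\log(\theta/\rho^p)$. We do not know whether the smallness of $\epsilon$ in \eqref{A3}, or the vanishing of $u_0$ in \eqref{A2}, can be dropped. In particular, densities vanishing to low order on the boundary of their support are not covered.
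\end{remark}

Section 2 collects some inequalities. Section 3 reformulates the problem and explains the method. The linear problems are stated in \S4 and estimated in \S5. The theorem is proved in \S6.

\section{Preliminaries}

Put $z(y)=\jb y^{\frac12+\frac\delta3}$, so that $z^{-4}\in L^1$. Let $\cH$ be the space normed by $|\nabla f|_2+\|f\|_{L^2(B_1)}$, and let $A_j=\{2^j\le\jb y<2^{j+1}\}$. For $V=V(s,y)$ set
\[
[V]=\|V\|_{L^\infty}+\|z\nabla V\|_{L^\infty L^4}+\|z^2\nabla V\|_{L^2L^\infty}.
\]

\begin{lemma}\label{ineq}
{\rm(i)} $C_c^\infty$ is dense in $\cH$, and $\int z^{-4}|f|^q\le C_q\|f\|_\cH^q$ for $1\le q<\infty$. If $f$ vanishes on a unit disc contained in $B_L$, then $\|f\|_\cH\le CL^2|\nabla f|_2$.

{\rm(ii)} Suppose the time interval has length between $\frac12$ and $1$, and each $V(s,\cdot)$ vanishes somewhere. Then
\begin{equation}\label{interp}
[V]\le C\|\nabla V\|_{L^2L^2}^{1/6}\big(\|\nabla V\|_{L^2L^2}+\|\nabla V_s\|_{L^2L^2}+\|z^3\nabla^2V\|_{L^2L^4}\big)^{5/6}.
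\end{equation}
\end{lemma}

\begin{proof}
(i) Density follows by truncation and logarithmic cutoffs. The mean of $f$ on $A_j$ is at most $C(1+j)\|f\|_\cH$, and the Sobolev--Poincar\'e inequality on each $A_j$ gives the second claim. The last is Poincar\'e's inequality on $B_L$.

(ii) Let $g=\nabla V$. Morrey's inequality on the $A_j$ gives $\operatorname{osc}V\le C|zg|_4$. On the half-plane $\{y':y'\cdot y\ge|y|^2\}$ we have $z\ge z(y)$, so the Gagliardo--Nirenberg inequality there gives $|z^2g|_\infty\le C|g|_2^{1/3}|z^3\nabla g|_4^{2/3}$. Finally, multiply $\sup_s|g|^2\le C\int|g|(|g|+|g_s|)\,ds$ by $z^2$ and take the $L^2$ norm in $y$:
\[
\|zg\|_{L^\infty L^4}^2\le C\|z^2g\|_{L^2L^\infty}\big(\|g\|_{L^2L^2}+\|g_s\|_{L^2L^2}\big).\qedhere
\]
\end{proof}

By \eqref{par},
\begin{equation}\label{korn}
|Q(M)|^2\le CH(M),\qquad\int H(\nabla v)\ge\alpha|\nabla v|_2^2\quad(v\in\cH).
\end{equation}
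The next estimate is of a classical type; see McOwen \cite{Mc}.

\begin{lemma}\label{ell}
Let $\mathcal Lv$ be $\Delta v$ or $\dv Q(\nabla v)$. If $\nabla v\in L^2$ and $z^3\mathcal Lv\in L^4$, then $|z^3\nabla^2v|_4\le C|z^3\mathcal Lv|_4$.
\end{lemma}

\begin{proof}
The function $f=\mathcal Lv$ is integrable, and $\int f=0$ because $\nabla v\in L^2$. Let $\mathsf K$ be the gradient of the fundamental solution, which is homogeneous of degree $-1$. Put $f_i=\|z^3f\|_{L^4(A_i)}$, so that $\|f\|_{L^1(A_i)}\le C2^{-i\delta}f_i$. For $|y|\ge1$ we may replace $\mathsf K(y-y')$ by $\mathsf K(y-y')-\mathsf K(y)$ in $\mathsf K*f$. This gives
\[
2^{j(1+\delta)}\|\mathsf K*f\|_{L^\infty(A_j)}\le C\sum_i2^{-\min(\delta,1-\delta)|i-j|}f_i .
\]
Thus $\nabla v-\mathsf K*f$ is an $L^2$ solution of the homogeneous system, and so it vanishes. Apply the interior $W^{2,4}$ estimate on each $A_j$ and sum in $\ell^4$.
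\end{proof}

The Krylov--Safonov and Schauder estimates \cite{Lie}, applied to $\theta^{1+\nu}$ and then to its time derivative, give the following.

\begin{lemma}\label{schauder}
Let $\theta$ be a classical solution of $m(y)\theta_s=k\Delta\theta^{1+\nu}$ in $(\frac14,1]\times B_2$, where $k>0$, $m\asymp1$, $\theta\asymp1$ and $|\nabla m|\le C$. Then $|\partial_s^i\nabla^j\theta|\le C$ in $(\frac12,1]\times B_1$ for $i\le1$, $j\le2$.
\end{lemma}

\section{Reformulation and main strategy}

\subsection{Reformulation}
From now on $u$ and $\theta$ are written in Lagrangian coordinates. Put
\[
X=x+\int_0^tu,\qquad F=\nabla X,\qquad J=\det F,\qquad B=JF^{-1}F^{-\top},\qquad k=\frac\hbar{(1+\nu)c_v}.
\]
Then $\rho\circ X=\rho_0/J$, and \eqref{ns} becomes
\begin{equation}\label{lag}
\left\{\begin{aligned}
\rho_0u_t&=\dv\big[\big(J\theta^\nu Q(\nabla uF^{-1})-R\rho_0\theta I\big)F^{-\top}\big],\\
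\rho_0\theta_t&=k\dv(B\nabla\theta^{1+\nu})+f_2,\\
c_vf_2&=J\theta^\nu H(\nabla uF^{-1})-R\rho_0\theta\tr(\nabla uF^{-1}).
\end{aligned}\right.
\end{equation}

By \eqref{A1}, for each $\varrho>0$ the sets $\{\rho_0\le\varrho\}$ and $\{\rho_0\ge2\varrho\}$ are at distance at least $c\varrho^{-b}$. So there are smooth functions $0\le\chi_\varrho\le1$, equal to $1$ on the first set and to $0$ on the second, with $|\nabla^i\chi_\varrho|\le C\varrho^{ib}$ for $i=1,2$. Fix $K\ge4$ so large that
\begin{equation}\label{slow}
\varrho/2\le\rho_0\le2\varrho\quad\text{on }B(x_0,4K^{-1/2}\varrho^{-b})\quad\text{whenever }\varrho=\rho_0(x_0)>0,
\end{equation}
and $K\ge1/c_1$, with $c_1$ from Lemma \ref{point}(a). Put $\varrho_*(t)=(Kt)^{1/\ell}$ if $\ell>0$. If $\ell=0$, put $\varrho_*=0$; in that case $\rho_0^{-b}$ is Lipschitz, so $\rho_0>0$. We always take $T\le1/K$ so small that $8\varrho_*(T)\le\max\rho_0$.

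A \emph{chart} $\fc=(\tau,x_0,\varrho)$, with $0<\tau\le T$, is the change of variables
\[
t=\tau s,\qquad x=x_0+ry,\qquad r=(\tau\varrho^{\delta-1})^{1/2},\qquad m=\rho_0/\varrho .
\]
We use two kinds.
\begin{itemize}
\item \emph{Interior charts}: $\varrho=\rho_0(x_0)\ge\varrho_*(\tau)$. Set $\Omega=B_1$, $\Omega^*=B_2$, $u_\fc=u_0(x_0)$.
\item \emph{Exterior charts}, only if $\ell>0$: $x_0=0$ and $\varrho=\varrho_*(\tau)$. Set $\Omega=\{m<2\}$, $\Omega^*=\{m<4\}$, $u_\fc=0$.
\end{itemize}
Always $r\le K^{-1/2}\varrho^{-b}$, with equality for exterior charts. Let $D=(\frac12,1)\times\Omega$ and $D^*=(\frac14,1)\times\Omega^*$. Velocities and temperatures are rescaled by
\[
\hat u=\varrho^{-(\gamma-1)/2}u,\qquad\hat\theta=\varrho^{1-\gamma}\theta .
\]
In a chart, \eqref{lag} keeps its form, with $\rho_0$ replaced by $m$ on the left and by $\varkappa m$ on the right. Also $F_s=\varkappa\nabla\hat u$. Here
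\begin{equation}\label{kap}
\varkappa=\tau\varrho^{(\gamma-1)/2}/r=(\tau\varrho^{\gamma-\delta})^{1/2}\le C\tau^{1/2}.
\end{equation}

The following norms are taken in $(s,y)$, over $D$ unless another set is shown:
\begin{align*}
\|a\|_\cM&=\|a\|_{L^\infty}+\|z\nabla a\|_{L^\infty L^4}+\|z^{-1}a_s\|_{L^2L^4},\\
\|g\|_\cG&=\|z^2g\|_{L^2L^\infty}+\|zg\|_{L^\infty L^4}+\|z^3\nabla g\|_{L^2L^4}+\|g_s\|_{L^2L^2},\\
\|f\|_\cY&=\|z^3f\|_{L^2L^4}+\|zf_s\|_{L^2L^{4/3}},\qquad\quad\|v\|_\cX=\|v\|_\cM+\|\nabla v\|_\cG .
\end{align*}
H\"older's inequality gives, with absolute constants,
\begin{equation}\label{prod}
\cM\cdot\cM\subset\cM,\qquad\cM\cdot\cG\subset\cG,\qquad\cG\cdot\cG\subset\cY .
\end{equation}
With the chain rule, this shows that $\cM$ and $\cX$ are algebras, stable under smooth functions.

\begin{definition}\label{reg}
Let $\eta=\eta_\nu\sigma$, where $\eta_\nu>0$ is fixed below and depends only on $\nu$. A pair $(u,\theta)$ is a \emph{regular solution} on $(0,T]$ if, with one constant $C$ for all charts,
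\begin{equation}\label{class}
\|\hat u-\hat u_\fc\|_\cX\le C\tau^{\sigma/2},\qquad0<\hat\theta\le C,\qquad\|\hat\theta\|_\cX+\|1/\hat\theta\|_{L^\infty}\le C\tau^{-\eta},
\end{equation}
and if $\inf J>0$, \eqref{lag} holds a.e., and $\theta(t)\to\theta_0$ in $L^1_{loc}(\{\rho_0>0\})$ as $t\to0$.
\end{definition}

The first bound implies $u(t)\to u_0$ on $\{\rho_0>0\}$. When $\ell>0$, no values are prescribed at infinity. The decay of $\nabla u$ and $\nabla\theta$ built into $\cX$ takes their place.

\begin{theorem}\label{lagthm}
Under the hypotheses of Theorem \ref{main}, \eqref{lag} has exactly one regular solution on $(0,T]$ for every small $T$.
\end{theorem}

Constants $C$ may depend on the data and parameters, but not on the chart or on $T$. Exponents $N$ depend only on $\nu$. On a chart we write $f\lea g$ for $f\le C\tau^{-N\eta}g$, and we put
\[
\Lambda=\tau^{-2\gamma\epsilon/\ell^2}\quad(\ell>0),\qquad\Lambda=1\quad(\ell=0).
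\]
The sign $\lea$ is used finitely many times. We first choose $\eta_\nu$ so that $N\eta\le\sigma/4$ at each use. We then choose $\epsilon_\nu\le\frac18$ so that $\Lambda^{N_0}\le\tau^{-\eta}$, where $N_0\ge1$ comes from Proposition \ref{back}. Since $\ell\le2$, we have $\epsilon\le\ell/16$.

\subsection{Main strategy}
At density $\varrho$ the diffusivity is about $\varrho^{\delta-1}$, and $\rho_0$ varies over lengths at least $\varrho^{-b}$. The temperature therefore stays comparable to its initial value up to time $\varrho^\ell$. If $\ell>0$, there is no uniform such time. At time $t$ the region $\{\rho_0\lesssim\varrho_*(t)\}$ has been heated by denser gas, and no power of $\rho_0$ is a suitable weight there. We treat this whole region as one exterior chart.

By \eqref{kap}, transport and pressure are small in every chart, while heat conduction is not. We therefore linearize around the temperature of the gas held at rest. This solves a porous medium equation with variable density, whose thermal waves are known to reach infinity in finite time when the density decays fast \cite{KK,GHP}.

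The constants on exterior charts blow up as $\tau\to0$. The scheme closes because they are only powers of $\Lambda$, while the nonlinear terms gain a power of $\tau$. A direct Gronwall argument for the time derivative of the temperature would give $\exp(\Lambda^N)$. The main step, Lemma \ref{hole}, avoids this through a hole-filling inequality in time whose contraction factor depends only on $\nu$.

Hole-filling is due to Widman \cite{Wi}. The pointwise inequality used with it is a shifted Young inequality, as in Diening and Ettwein \cite{DE}. We also use the estimate of B\'enilan and Crandall \cite{BC}. Contraction in Lagrangian coordinates is a known method, see Danchin \cite{Da}. So is the combination of time-differentiated energy estimates with elliptic regularity \cite{CK}.

\section{Linearization}

\begin{proposition}\label{back}
For small $T$ there is a positive solution of
\begin{equation}\label{pme}
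\rho_0\Theta_t=k\Delta\Theta^{1+\nu}\quad\text{in }(0,T]\times\R^2,\qquad\Theta(t)\to\theta_0\quad\text{in }L^1_{loc}(\{\rho_0>0\}),
\end{equation}
such that on every chart, with $N_0=N_0(\nu)$,
\[
\hat\Theta\le C,\qquad\|\hat\Theta\|_\cX+\|1/\hat\Theta\|_{L^\infty}\le C\Lambda^{N_0}.
\]
On interior charts $\hat\Theta\asymp1$. If $\ell>0$, then $\Theta\ge C^{-1}t^{(\gamma-1)/(\ell-3\epsilon)}$.
\end{proposition}

With $\theta=\Theta+\phi$, system \eqref{lag} reads
\begin{equation}\label{pert}
\rho_0u_t-\dv(\Theta^\nu Q(\nabla u))=\dv G_1,\qquad\rho_0\phi_t-k(1+\nu)\Delta(\Theta^\nu\phi)=\dv G_2+f_2,
\end{equation}
where
\begin{align*}
G_1&=J\theta^\nu Q(\nabla uF^{-1})F^{-\top}-\Theta^\nu Q(\nabla u)-R\rho_0\theta F^{-\top},\\
G_2&=k(B-I)\nabla\theta^{1+\nu}+k\nabla\big(\theta^{1+\nu}-\Theta^{1+\nu}-(1+\nu)\Theta^\nu\phi\big).
\end{align*}
We are led to two linear equations, with $\cF=\dv G+f$:
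\begin{align}
\rho_0v_t-\dv(aQ(\nabla v))&=\cF,\label{L1}\\
\rho_0v_t-\Delta(av)&=\cF.\label{L2}
\end{align}
The unknown is rescaled as a velocity in \eqref{L1} and as a temperature in \eqref{L2}. If $\hat v=\varrho^{-p}v$, we set $\hat a=\varrho^{-\delta}a$, $\hat f=\tau\varrho^{-1-p}f$ and $\hat G=\tau r^{-1}\varrho^{-1-p}G$. The equations then keep their form, with $m$ in place of $\rho_0$. A \emph{solution} is required to have $\hat v\in\cX$ on each chart and $\sup_\fc\|\hat v\|_{L^\infty}<\infty$. It attains its initial value in $L^1_{loc}(\{\rho_0>0\})$.

\begin{proposition}\label{lin}
Suppose that on all charts
\begin{equation}\label{adm}
0<\hat a\le C,\qquad\|\hat a\|_\cX+\|1/\hat a\|_{L^\infty}\lea1,\qquad\|\hat G\|_\cG+\|\hat f\|_\cY\lea M\tau^\sigma .
\end{equation}
With initial value zero, each of \eqref{L1}, \eqref{L2} has a unique solution, and $\|\hat v\|_\cX\lea M\tau^\sigma$. With initial value $u_0$, \eqref{L1} has a unique solution, and $\|\hat v-\hat u_\fc\|_\cX\lea(M+1)\tau^\sigma$.
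\end{proposition}

\section{Uniform a priori estimates}

\subsection{Initial information}

\begin{lemma}\label{geo}
{\rm(i)} If $\ell>0$ and $0<\varrho\le\max\rho_0$, then
\begin{equation}\label{tail}
\min(\rho_0,\varrho)\le C\varrho\jb{\varrho^{b+\epsilon}x}^{-1/(b+\epsilon)},\qquad\int\min(\rho_0,\varrho)\le C\varrho^{1-2b-2\epsilon}.
\end{equation}
On an exterior chart, $\jb y\le C\Lambda m^{-(1-\delta)/2}$ wherever $0<m\le8$.

{\rm(ii)} On every chart, $m+|\nabla m|\le C\Lambda^4z^{-4}$ in $\Omega^*$, and so $\|m\|_\cG\le C\Lambda^4$. For $f$ supported in $\Omega^*$ and $1\le q<\infty$,
\begin{equation}\label{poinc}
\|f\|_\cH+\|f\|_{L^q(m\,dy)}\le C_q\Lambda^6|\nabla f|_2 .
\end{equation}

{\rm(iii)} For each $\tau$, the set $\{\rho_0\ge\varrho_*(\tau)\}$ is covered with bounded overlap by discs $B(x_0,r)$ of interior charts. Up to a null set, the region $D^*$ of any chart is covered by the regions $D$ of at most $C\Lambda^2$ charts with times $\tau$ or $\tau/2$ and comparable $\varrho$ and $r$.
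\end{lemma}

\begin{proof}
The first bound in \eqref{tail} follows from \eqref{A3}. The rest of (i) follows from it, since $1/(b+\epsilon)\ge2/(1-\delta)$ and $\varrho_*(\tau)^{-\epsilon}\le\Lambda$.

Part (ii) is clear on interior charts. On an exterior chart, $m\le C\jb{y/\Lambda}^{-1/(b+\epsilon)}$ and $|\nabla m|\le Cm^{1+b}$ in $\Omega^*$. Both $1/(b+\epsilon)$ and $(1+b)/(b+\epsilon)$ are at least $2+2\delta$, which gives the pointwise bound. By \eqref{slow}, $m\ge4$ on a unit disc centered at a point where $m=8$. This disc lies in $B_{C\Lambda}$, so Lemma \ref{ineq}(i) gives \eqref{poinc}.

For (iii), take a maximal disjoint family of the discs $B(x_0,r/10)$. By \eqref{slow}, nearby discs have comparable radii, which gives the first claim. The exterior chart of time $\tau$ or $\tau/2$ is needed to cover $D^*$ only when $\varrho\asymp\varrho_*(\tau)$. The remaining part of $D^*$ has $m\asymp1$ and $|y|\le C\Lambda$.
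\end{proof}

In this covering the weights $z$ of overlapping charts differ by at most $C\Lambda$. So a bound on $D$ for all charts, such as \eqref{adm}, also holds on $D^*$, up to a factor $C\Lambda^N$.

\subsection{Estimates on $\Theta$}
Put $\rho_n=(\rho_0-\frac1n)_++\frac1n\jb x^{-4}$. Mollify $\max(\theta_0,n^{1-\gamma})$ to get smooth functions $\theta_{0,n}\asymp(\rho_0+\frac1n)^{\gamma-1}$ that are constant near infinity and tend to $\theta_0$ in $L^1_{loc}$. Under stereographic projection the problem
\[
\rho_n\partial_t\Theta_n=k\Delta\Theta_n^{1+\nu},\qquad\Theta_n(0)=\theta_{0,n},
\]
becomes one on the sphere, with the positive Lipschitz density $\rho_n\jb x^4/4$. The maximum principle makes it uniformly parabolic. It thus has a global classical solution, smooth in $t>0$, and integrations by parts produce no terms at infinity. Comparison with $\xi^{1/\nu}\Theta_n(\xi t)$, $\xi>1$, gives the B\'enilan--Crandall property:
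\begin{equation}\label{bc}
t^{1/\nu}\Theta_n\ \text{is nondecreasing in }t .
\end{equation}

\begin{lemma}\label{point}
{\rm(a)} There is $c_1>0$, independent of $K$, such that $\Theta_n\le C\max(\rho_0,\varrho)^{\gamma-1}$ whenever $t\le c_1\varrho^\ell$ and $n\ge2/\varrho$.

{\rm(b)} $\Theta_n(t,x)\ge C^{-1}\rho_0(x)^{\gamma-1}$ if $t\le\rho_0(x)^\ell$ and $n\ge4/\rho_0(x)$.

{\rm(c)} If $\ell>0$, then $\Theta_n\ge C^{-1}t^{(\gamma-1)/(\ell-3\epsilon)}$ for $n$ large, locally uniformly in $t\in(0,T]$.
\end{lemma}

\begin{proof}
(a) Let $p=(\gamma-1)(1+\nu)$, so that $p+2b=\gamma-\ell$, and put
\[
W=\varrho^p+\sum_{i\ge0}(2^i\varrho)^p(1-\chi_{2^i\varrho})\asymp\max(\rho_0,\varrho)^p .
\]
Then $k|\Delta W|\le C\rho_0^{\gamma-\ell}1_{\{\rho_0\ge\varrho\}}\le C_1\varrho^{-\ell}\rho_nW^{1/(1+\nu)}$. Hence $\xi(t)W^{1/(1+\nu)}$ is a supersolution if $\xi'=C_1\varrho^{-\ell}\xi^{1+\nu}$. Take for $\xi(0)$ a large constant. Then $\xi\le2\xi(0)$ up to a time $c_1\varrho^\ell$.

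(b) Let $\varrho=\rho_0(x)$. Take a disc $B(x,c\varrho^{-b})$ on which $\rho_0\ge\varrho/2$, and let $\varphi$ be its first Dirichlet eigenfunction, with $\varphi(x)=\max\varphi=1$. Since $\varphi\le\varphi^{1/(1+\nu)}$, the function $\xi(t)\varrho^{\gamma-1}\varphi^{1/(1+\nu)}$ is a subsolution there if $\xi'=-C\varrho^{-\ell}\xi^{1+\nu}$. Take for $\xi(0)$ a small constant.

(c) By (b), for small $T$ there is a disc $B_0$ with $\Theta_n\ge c>0$ on $[0,T]\times B_0$. For small $\varrho$ choose $\vartheta\asymp\varrho^{\gamma-1}$ such that $\vartheta\le c$ and $\theta_{0,n}\ge\vartheta$ on $\{\rho_0\ge\varrho\}$. The bounded function
\[
V(x)=\int_0^t\big(\vartheta^{1+\nu}-\Theta_n^{1+\nu}\big)_+\,dt'
\]
vanishes on $B_0$. By Kato's inequality,
\[
-k\Delta V\le\rho_n(\vartheta-\theta_{0,n})_+\le\vartheta\big(\min(\rho_0,\varrho)+n^{-1}\jb x^{-4}\big).
\]
In the exterior of a planar disc, the maximum principle holds for subharmonic functions bounded above. The Green function there is at most $C(1+\log\jb{x'}+\log_+|x-x'|^{-1})$. So \eqref{tail} gives, for large $n$,
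\[
V\le C\vartheta\varrho^{1-2b-2\epsilon}|\log\varrho|\le C_2\vartheta^{1+\nu}\varrho^{\ell-3\epsilon}.
\]
Choose $\varrho$ by $C_2\varrho^{\ell-3\epsilon}=t/4$. Then for each $x$ there is $t'\in[t/2,t]$ with $\Theta_n^{1+\nu}(t',x)\ge\vartheta^{1+\nu}/2$. Now use \eqref{bc}.
\end{proof}

Fix a chart and let $n$ be large. Then $\rho_n/\varrho$ satisfies the bounds for $m$ in Lemma \ref{geo}(ii). On an interior chart, $\hat\Theta_n\asymp1$ in $D^*$, and Lemma \ref{schauder} gives $\|\hat\Theta_n\|_\cX\le C$. On an exterior chart, (a) and (c) give $C^{-1}\Lambda^{-3}\le\hat\Theta_n\le C$ in $D^*$.

\begin{lemma}\label{hole}
On an exterior chart, $\|\hat\Theta_n\|_\cX\le C\Lambda^N$ for large $n$.
\end{lemma}

\begin{proof}
Write $\theta=\hat\Theta_n$, $w=\theta^{1+\nu}$, $g=\theta^{1+\nu/2}$ and $m=\rho_n/\varrho$, so that $m\theta_s=k\Delta w$. Let $\chi=\chi_{2\varrho}$. The layer $\Omega^*\setminus\Omega$ contains the points where $\nabla\chi\ne0$ and has area at most $C\Lambda^2$. On it $w$, $w_s$ and their gradients are bounded, by Lemma \ref{schauder} in interior charts. Put
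\[
E(s)=\frac k2\int\chi^2|\nabla w|^2,\qquad Y(s)=\int\chi^2m\theta_sw_s=\frac{1+\nu}{(1+\nu/2)^2}\int\chi^2mg_s^2 .
\]
Testing with $\chi^2w$ gives $\int_{1/4}^1E\le C\Lambda^N$. Testing with $\chi^2w_s$ gives $E'=-Y+O(\Lambda^2)$. Hence $\int_{3/8}^1Y\le C\Lambda^N$.

\emph{Step 1: hole-filling.} Fix $s_3\in[\frac12,1]$ and $h\le\frac1{16}$. Put $s_2=s_3-h$, $s_1=s_3-2h$ and $I(h)=\int_{s_3-h}^{s_3}Y$. A subscript $i$ denotes the value at time $s_i$. Test the equation at time $s\in[s_1,s_2]$ with $\chi^2(w_3-w(s))$. By convexity of $E$,
\[
I(h)\le E(s)-E(s_3)+C\Lambda^2h\le\int\chi^2m\,\theta_s(s)\big(w_3-w(s)\big)+C\Lambda^2h .
\]
Integration over $s\in[s_1,s_2]$ gives
\begin{equation}\label{hf}
hI(h)\le\int\chi^2m\int_{\theta_1}^{\theta_2}(w_3-\xi^{1+\nu})\,d\xi\,dy+C\Lambda^2h^2 .
\end{equation}
The inner integral is at most $(\theta_2-\theta_1)(w_3-w_2)+(\theta_2-\theta_1)(w_2-w_1)$. For every $e>0$, this is at most
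\[
e(g_3-g_2)^2+C(e,\nu)(g_2-g_1)^2 .
\]
To see this, note that with constants depending only on $\nu$,
\[
(\theta_i-\theta_j)(w_i-w_j)\asymp(\theta_i+\theta_j)^\nu(\theta_i-\theta_j)^2\asymp(g_i-g_j)^2 .
\]
If $|\theta_2-\theta_1|\le e'|\theta_3-\theta_2|$, the mixed term is at most $C(\nu)e'(g_3-g_2)^2$. Otherwise $|w_3-w_2|\le C(e',\nu)(\theta_1+\theta_2)^\nu|\theta_2-\theta_1|$, and it is at most $C(e',\nu)(g_2-g_1)^2$.

By the Cauchy--Schwarz inequality, $\int\chi^2m(g_{i+1}-g_i)^2\le C(\nu)h\int_{s_i}^{s_{i+1}}Y$. For $e$ small, \eqref{hf} therefore yields $I(h)\le C(\nu)\big(I(2h)-I(h)\big)+C\Lambda^2h$. Hence $I(h)\le2^{-\iota}I(2h)+C\Lambda^2h$ with $\iota=\iota(\nu)\in(0,1)$. By iteration,
\begin{equation}\label{morrey}
I(h)\le C\Lambda^Nh^\iota .
\end{equation}

\emph{Step 2: a bound for $Y$.} Let $\zeta=\chi w_s$. We have
\[
Y'=2k\int\chi^2w_s\Delta w_s+\nu(1+\nu)\int\chi^2m\theta^{\nu-1}\theta_s^3\le-2k|\nabla\zeta|_2^2+C\Lambda^N\Big(1+\int m|\zeta|^3\Big).
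\]
Now take $e=\iota/2$. H\"older's inequality and \eqref{poinc} give
\[
\int m|\zeta|^3\le\|\zeta\|_{L^2(m)}^{2-e}\|\zeta\|_{L^{2+2/e}(m)}^{1+e}\le C\Lambda^NY^{1-e/2}|\nabla\zeta|_2^{1+e}.
\]
With $p=1/(1-e)$, Young's inequality leads to
\begin{equation}\label{ode}
Y'+k|\nabla\zeta|_2^2\le C\Lambda^N(1+Y)^{1+p}.
\end{equation}
By \eqref{morrey}, $1+Y\le C\Lambda^Nh^{\iota-1}$ at some time in $(s_3-h,s_3)$. Integrating \eqref{ode} from that time gives
\[
(1+Y(s_3))^{-p}\ge c\Lambda^{-N}h^{(1-\iota)p}-C\Lambda^Nh .
\]
Since $(1-\iota)p<1$, a choice $h=c'\Lambda^{-N'}$ makes the last term at most half of the one before it. Thus $Y\le C\Lambda^N$ on $[\frac12,1]$.

\emph{Step 3.} Integrating \eqref{ode} over $(\frac12,1)$ and using \eqref{poinc} bounds $(\chi w)_s$ in $L^2\cH$ by $C\Lambda^N$. As $z^3m\le C\Lambda^4z^{-1}$, the equation gives the same bound for $z^3\Delta(\chi w)$ in $L^2L^4$. Lemma \ref{ell} and \eqref{interp} now give $\|w\|_\cX\le C\Lambda^N$. The chain rule finishes the proof.
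\end{proof}

\begin{proof}[Proof of Proposition \ref{back}]
The bounds in $\cX$ make the $\Theta_n$ locally equicontinuous. A subsequence converges locally uniformly on $(0,T]\times\R^2$ to a solution $\Theta$ with the stated bounds. For $0\le\psi\in C_c^\infty$, the equation gives
\[
\Big|\frac d{dt}\int\psi\rho_n\Theta_n\Big|\le C_\psi,\qquad\frac d{dt}\int\psi\rho_n\Theta_n^{2+\nu}\le C_\psi .
\]
So $\Theta(t)\to\theta_0$ weakly in $L^{2+\nu}(\psi\rho_0\,dx)$, and the norms converge. Hence the convergence is strong.
\end{proof}

\subsection{Estimates on the linear problems}
We first work in one chart and omit the hats.

\begin{lemma}\label{local}
Suppose $\|a\|_{\cX(D^*)}+\|1/a\|_{L^\infty(D^*)}\lea1$. If $v\in\cX(D^*)$ solves the rescaled form of \eqref{L1} or \eqref{L2}, then
\[
\|v\|_{\cX(D)}\lea\|mv\|_{L^1(D^*)}+\|G\|_{\cG(D^*)}+\|f\|_{\cY(D^*)} .
\]
\end{lemma}

\begin{proof}
Let $d>0$ be any upper bound for the right side. Write both equations as
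\begin{equation}\label{uni}
mv_s-\dv(a_1\cQ\nabla p)=\cF,\qquad p=a_2v,
\end{equation}
where $(a_1,a_2,\cQ)$ is $(a,1,Q)$ or $(1,a,\mathrm{Id})$. The symmetry of $\cQ$ and \eqref{korn} give, for a cutoff $\chi$ and any $V$,
\begin{equation}\label{gard}
\int a_1\cQ\nabla V:\nabla(\chi^2V)\ge c\,(\inf a_1)|\nabla(\chi V)|_2^2-C(\sup a_1)\big||V|\nabla\chi\big|_2^2 .
\end{equation}
Also $|\iint\cF\cdot V|\le Cd\|z^{-1}V\|_{L^2L^4}$.

Let $D_j=(\frac14+2^{-j-2},1)\times\Omega_j$, where $\Omega_j$ is $B_{2-2^{-j}}$ or $\{m<4-2^{1-j}\}$. There are cutoffs equal to $1$ on $D_j$ and to $0$ outside $D_{j+1}$, whose derivatives up to order two are $O(4^j)$. Their gradients are supported in $\{m\ge\frac12\}\cap B_{C\Lambda}$.

Fix $j$ and put $\Psi=d+\|v\|_{\cX(D_{j+5})}$. Call a quantity \emph{small} if it is $\lea C^jd^e\Psi^{1-e}$ for an absolute $e\in(0,1)$. Then $d$ is small, and so is the geometric mean of $\Psi$ and a small quantity. Each of the five steps below uses one cutoff $\chi$ and passes to the next smaller cylinder.

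\emph{Step 1.} The norm $\|\sqrt m\,p\|_{L^2L^2}$ is small, because $\iint m|v|^2\le d\Psi$. Test \eqref{uni} with $\chi^2p$. Bound the first term by $\|\sqrt m\,v_s\|_{L^2L^2}\|\sqrt m\,p\|_{L^2L^2}$ and use \eqref{gard}. This shows that $\|\nabla(\chi p)\|_{L^2L^2}$ is small. By \eqref{interp}, so are $[p]$ and $[v]$ on the next cylinder.

\emph{Step 2.} Test \eqref{uni} with $\chi^2v_s$. Since $\nabla p$ is small in $L^2L^2$, so is $\sqrt m\,\chi v_s$.

\emph{Step 3.} By \eqref{poinc}, $\|\chi v_s\|_{L^2L^8(m)}\lea C^j\Psi$. By interpolation, $\|\chi v_s\|_{L^2L^4(m)}$ is small.

\emph{Step 4.} Differentiate \eqref{uni} in $s$ and test with $\varphi=\chi^2a_2v_s=\chi^2p_s-\chi^2a_{2,s}v$:
\begin{multline*}
\frac12\frac d{ds}\int ma_2\chi^2|v_s|^2+\int a_1\cQ\nabla p_s:\nabla(\chi^2p_s)=\frac12\int m(a_2\chi^2)_s|v_s|^2\\
+\int a_1\cQ\nabla p_s:\nabla(\chi^2a_{2,s}v)-\int(a_{1,s}\cQ\nabla p+G_s):\nabla\varphi+\int f_s\cdot\varphi .
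\end{multline*}
After localization, $v_s\in L^2\cH$ and $(mv_s)_s\in L^2\cH^*$. Mollification in time therefore justifies the identity and shows that $\sqrt m\,\chi v_s\in CL^2$. Integrate in time. The part of the first term on the right that contains $a_{2,s}$ is at most
\[
\|\sqrt m\,\chi v_s\|_{L^\infty L^2}\|a_{2,s}\|_{L^2L^4(m)}\|\chi v_s\|_{L^2L^4(m)} .
\]
The first factor is absorbed by Young's inequality, and the last is small. Each remaining term, including the error in \eqref{gard}, is at most $\Psi$ times a small quantity. This follows from Steps 1 and 2, together with
\[
\|\nabla(\chi^2a_{2,s}v)\|_{L^2L^2}+\|a_{1,s}\nabla p\|_{L^2L^2}+\|\sqrt m\,a_{2,s}v\|_{L^2L^2}\lea C^j[v].
\]
Hence $\|\nabla(\chi p_s)\|_{L^2L^2}$ is small. By \eqref{poinc}, $z^{-1}\chi p_s$ and $z^{-1}\chi v_s$ are small in $L^2L^4$.

\emph{Step 5.} By \eqref{uni}, $\mathcal Lp=a_1^{-1}\big(mv_s-\cF-(\cQ\nabla p)\nabla a_1\big)$. We have $z^3m\lea z^{-1}$ and $\|z^3|\nabla p||\nabla a_1|\|_{L^2L^4}\lea[p]$. So $z^3\mathcal L(\chi p)$ is small in $L^2L^4$. By Lemma \ref{ell}, so is $z^3\nabla^2(\chi p)$.

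Thus $\|v\|_{\cX(D_j)}$ is small. The bounded sequence $x_j=\log(1+\|v\|_{\cX(D_j)}/d)$ satisfies
\[
x_j\le C(1+j)+N\eta|\log\tau|+(1-e)x_{j+5}.
\]
Iteration gives $x_0\le C+Ne^{-1}\eta|\log\tau|$.
\end{proof}

To bound $\|mv\|_{L^1}$ we use a weight that is constant on the rarefied region.

\begin{lemma}\label{weight}
For each chart there are a smooth bounded $\omega(x)>0$ and a constant $\omega_\infty\ge0$ with the following properties. We have $\omega\ge c$ on $\Omega^*$, $\omega\asymp\omega_\infty$ on $\{\rho_0<4\varrho_*(\tau)\}$, and $\nabla\omega=0$ on $\{\rho_0<\varrho_*(\tau)/2\}$. Moreover,
\begin{gather}
|\nabla^i\omega|\le C(\rho_0^{1-\delta}/\tau)^{i/2}\omega\qquad(i=1,2),\label{w1}\\
\mathcal W:=\int\rho_0^\gamma\omega+\omega_\infty\varrho^{\gamma-2b}\lea\varrho^\gamma r^2,\qquad\int\rho_0|u_0-u_\fc|^2\omega\lea\tau^{2\sigma}\varrho^\gamma r^2 .\label{w2}
\end{gather}
\end{lemma}

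\begin{proof}
Let $L=K^{-1/2}\varrho^{-b}$, so that $(r/L)^2=K\tau\varrho^{-\ell}\le1$. Take $\omega=\omega_1\omega_2$, where
\[
\omega_2=\sum_{i\ge2}2^{-i(\gamma+1)}\chi_{2^i\varrho}\asymp\min(1,\varrho/\rho_0)^{\gamma+1}.
\]
For an exterior chart let $\omega_1=\omega_\infty=1$. For $\ell=0$ let $\omega_1=\jb y^{-4}$ and $\omega_\infty=0$. For an interior chart with $\ell>0$ let
\[
\omega_1=\psi\big((x-x_0)/L\big)\jb y^{-4}+\omega_\infty,\qquad\omega_\infty=(r/L)^4,
\]
where $0\le\psi\in C_c^\infty(B_4)$ equals $1$ on $B_2$. In this last case, if $B(x_0,4L)$ meets $\{\rho_0<4\varrho_*(\tau)\}$, then $L\asymp r$ by \eqref{slow}. This proves the first three properties.

We have $|\nabla^i\omega_2|\le C\rho_0^{ib}\omega_21_{\{\rho_0\ge\varrho\}}$, and $\rho_0^{2b}\le\rho_0^{1-\delta}/\tau$ on $\{\rho_0\ge\varrho\}$. The bound \eqref{w1} for $\omega_1$ follows from \eqref{slow} if $\ell>0$. If $\ell=0$, it follows from $(\tau\rho_0^{\delta-1})^{1/2}\le r+C|x-x_0|$.

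Next, $\rho_0^\gamma\omega_2\le C\varrho^{\gamma-1}\min(\rho_0,\varrho)$. By \eqref{A2}, the function $\rho_0|u_0-u_\fc|^2\omega_2$ is at most $C\varrho^{\gamma-1+2\ell\sigma}\min(\rho_0,\varrho)$. On interior charts it is also at most $C\varrho^\gamma\tau^{2\sigma}|y|^{4\sigma}$. These bounds give \eqref{w2} for the part of $\omega_1$ that contains $\jb y^{-4}$. For the constant part use $\int\min(\rho_0,\varrho)\le C\Lambda^2\varrho L^2$, which follows from \eqref{tail}, and $(r/L)^2\varrho^{2\ell\sigma}\le(K\tau)^{2\sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Fix a chart and its weight. By \eqref{adm}, $a\le C\max(\rho_0,\varrho_*(t))^\delta$. Hence, for $t\le\tau$,
\begin{equation}\label{w3}
a\big(|\nabla\omega|^2/\omega+|\Delta\omega|\big)\le C\rho_0\omega/\tau .
\end{equation}
Let $\tau_j=2^{-j}\tau$, $I_j=(\tau_j/2,\tau_j)$ and $M_j=M\tau_j^{\sigma-N\eta}$, so that $\sum_jM_j\lea M\tau^\sigma$. On $I_j$ we cover $\R^2$ by the discs of Lemma \ref{geo}(iii) and, if $\ell>0$, by the exterior chart $(\tau_j,0,\varrho_j)$, whose length scale we call $r_j$. On each disc, $\rho_0$ and $\omega$ are comparable to constants. For the exterior chart put
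\[
\mathcal W_j=\omega_\infty\varrho_j^\gamma r_j^2=K^{-1}\omega_\infty\varrho_j^{\gamma-2b}\le\mathcal W .
\]

\emph{Step 1: equation \eqref{L2}.} Kato's inequality gives $\rho_0|v|_t\le\Delta(a|v|)+|\cF|$. By \eqref{adm}, a disc $B'$ contributes at most $CM_j\int_{B'}\rho_0^\gamma\omega$ to $\int_{I_j}\int|\cF|\omega$. The exterior chart contributes at most $CM_j\mathcal W_j$. So \eqref{w3} and Gronwall's inequality give
\begin{equation}\label{g1}
\sup_{t\le\tau}\int\rho_0|v|\omega\lea M\tau^\sigma\mathcal W .
\end{equation}

\emph{Step 2: equation \eqref{L1}.} Let $V=v-v_*$ with a constant vector $v_*$. For $t_*=\tau_{j_*}$ put
\[
\mathcal A^2=\sup_{t_*\le t\le\tau}\int\rho_0|V|^2\omega+\int_{t_*}^\tau\!\!\int aH(\nabla v)\omega .
\]
Test with $V\omega$. By \eqref{korn}, \eqref{w3} and Gronwall's inequality,
\[
\mathcal A^2\le C\int\rho_0|V(t_*)|^2\omega+C\sum_{j<j_*}\int_{I_j}\!\int|\cF||V|\omega .
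\]
On a disc $B'$ we have $\tau_j\int_{I_j}\int_{B'}|\cF|^2\omega/\rho_0\le CM_j^2\int_{B'}\rho_0^\gamma\omega$. So the discs together contribute at most $CM_j\mathcal W^{1/2}\mathcal A$ to the $j$-th term. In the exterior chart, with $\chi=\chi_{2\varrho_j}$, inequalities \eqref{korn} and \eqref{poinc} give
\[
\|\chi\hat V\|_{L^2\cH}^2\le C\tau_j^{-N\eta}\int_{1/2}^1\!\int_{\Omega^*}\big(\hat aH(\nabla\hat v)+m|\hat V|^2\big)\le C\tau_j^{-N\eta}\mathcal A^2/\mathcal W_j .
\]
Its contribution is at most $C\mathcal W_j\|z^3\hat\cF\|_{L^2L^4}\|\chi\hat V\|_{L^2\cH}$. After increasing $N$ in $M_j$, this too is at most $CM_j\mathcal W^{1/2}\mathcal A$. Sum over $j$ and let $t_*\to0$. By dominated convergence,
\begin{equation}\label{g2}
\sup_{t\le\tau}\int\rho_0|v-v_*|^2\omega\lea\int\rho_0|v(0)-v_*|^2\omega+M^2\tau^{2\sigma}\mathcal W .
\end{equation}

In both steps the integrations by parts are justified by an extra squared cutoff at $|x|\approx L'\to\infty$. If $\ell>0$, its errors vanish because $v$ and $av$ are bounded and have gradients in $L^2$. If $\ell=0$, then $a\le C\rho_0\jb x^2$, and the errors are tails of the convergent integrals in \eqref{g1} and \eqref{g2}.

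Take $v_*=0$ or $v_*=u_\fc$, according to the initial value. By \eqref{w2}, these estimates bound $\|m(\hat v-\hat v_*)\|_{L^1(D^*)}$. Lemma \ref{local} then gives the asserted bounds, and hence uniqueness.

\emph{Step 3: existence for zero initial value.} Cut off $G$ and $f$ near $t=0$. Then average $a$, $G$, $f$ smoothly over the dilations $t\mapsto\xi t$, with $\xi<1$ close to $1$. These operations preserve \eqref{adm}. By the a priori bounds and weak compactness on each chart, we may thus assume that the coefficients are smooth in $t$ and that $\cF=0$ near $t=0$.

If $\ell=0$, solve the uniformly parabolic Dirichlet problems in the discs $B_n$. Steps 1 and 2 apply to them with $v_*=0$. Lemma \ref{local} applies on each chart once $n$ is large. Let $n\to\infty$.

If $\ell>0$, solve these Dirichlet problems with $\rho_0+1/n$ in place of $\rho_0$. On the relevant time interval, $a$, $1/a$, $a_t$ and $a_{tt}$ are bounded. Also $\|V\|_\cH\le C(|\nabla V|_2+|\sqrt{\rho_0}V|_2)$. The unweighted energy estimates for the equation and its time derivative bound $p=a_2v$ in $H^1(0,T;\cH)$, uniformly in $n$. A weak limit solves the equation on $\R^2$. Morrey's inequality gives $|\nabla a|\le C\jb x^{-1-\delta}$. Interior elliptic estimates on dyadic annuli give $\jb x^{1/2}\nabla p\in L^2L^4$. Hence $z^3\mathcal Lp\in L^2L^4$, and Lemmas \ref{ineq} and \ref{ell} show that $\hat v\in\cX$ on each chart.

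\emph{Step 4: initial value $u_0$.} Choose $u_{0,n}\in C_c^\infty(\{\rho_0>0\})$ with $|u_{0,n}|\le C\rho_0^{(\gamma-1)/2}$ and $u_{0,n}\to u_0$ pointwise. The equation for $v-u_{0,n}$ has the additional flux $aQ(\nabla u_{0,n})$, whose rescaled $\cG$ norm is $\lea C_n\tau^{1/2}$. Step 3 gives a solution with initial value $u_{0,n}$. On each chart, the initial term in \eqref{g2} tends to the one in \eqref{w2}. So a subsequence converges to a solution with the asserted bound. That bound implies $v(0)=u_0$.
\end{proof}

\subsection{Estimates on the flow}

\begin{lemma}\label{flow}
If $\|\nabla\hat u\|_\cG\le\tau^{\sigma/2}$ on all charts, then $\Xi=\int_0^t\nabla u$ satisfies $\|\Xi\|_\cM\lea\tau^{(1+\sigma)/2}$.
\end{lemma}

\begin{proof}
The bounds for $\Xi$ and $\Xi_s$ follow from $\Xi_s=\varkappa\nabla\hat u$ and \eqref{kap}, by summing over the intervals $I_j$. For the gradient, put $\Xi_j=\int_{I_j}|\nabla_x^2u|\,dt$. It suffices to show
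\begin{equation}\label{xi}
\|z\,r\Xi_j\|_{L^4(\Omega,dy)}\le C\Lambda^N\varkappa\tau_j^{\sigma/2}.
\end{equation}
Let $q=\frac{\gamma-1}2+1-\delta$, so that $\varkappa=r\varrho^q$. Use the covering at time $\tau_j$ from the last proof.

On a disc of the covering that meets $\Omega$, the function $m$ is comparable to a constant and $m\le8$. The $L^4$ mean of $r\Xi_j$ over this disc is at most $C\varkappa\tau_j^{\sigma/2}m^q$. If our chart is interior, these discs lie in $\{|y|\le C\}$. If it is exterior, Lemma \ref{geo}(i) and $q\ge1-\delta$ give on each disc
\[
(\sup z)\,m^q\le C\Lambda m^{(1-\delta)/2}\le C\Lambda^2\jb y^{-1},
\]
and $\jb y^{-1}\in L^4$. So the discs satisfy \eqref{xi}.

On the exterior chart of time $\tau_j$ we have $r_j^{1/2}\|z(x/r_j)\Xi_j\|_{L^4(dx)}\le C\varkappa_j\tau_j^{\sigma/2}$, with $\varkappa_j=r_j\varrho_j^q$. If our chart is exterior, replacing $r_j$ by $r$ on the left costs at most $\max(r/r_j,r_j/r)=(\varrho/\varrho_j)^{|b|}$. This is offset by $\varkappa_j/\varkappa=(\varrho_j/\varrho)^{q-b}$, since $q-b\ge|b|$. If our chart is interior, the exterior chart is needed only when $\varrho_j\asymp\varrho$. Then all parameters of the two charts are comparable.
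\end{proof}

\section{Local existence and uniqueness}

\subsection{Existence}
Let $\mathcal B$ be the set of pairs $U=(u,\phi)$ with
\[
\|\hat u-\hat u_\fc\|_\cX+\|\hat\phi\|_\cX\le\tau^{\sigma/2}\quad\text{on all charts}.
\]
It is complete for the distance $\tn{U-U'}=\sup_\fc\tau^{-\sigma/2}\|\hat U-\hat U'\|_\cX$. For small $T$ it is nonempty, by Proposition \ref{lin} with $M=0$.

Let $U\in\mathcal B$ and $\theta=\Theta+\phi$. Lemmas \ref{geo} and \ref{flow} give
\begin{equation}\label{sm}
\|F-I\|_\cM+\|\varkappa m\|_\cG\lea\tau^{1/2}.
\end{equation}
For small $T$ we have $|F-I|\le\frac12$ and, by Proposition \ref{back}, $|\phi|\le\Theta/2$.

By Taylor's formula, each term of $\hat G_1$, $\hat G_2$, $\hat f_2$ contains either two factors among $\hat\phi,\nabla\hat\phi,\nabla\hat u$, or one of the factors in \eqref{sm}. The other factors are gradients of $\hat u$, $\hat\theta$, $\hat\Theta$, which are $\lea1$ in $\cG$, and smooth functions of $(\hat\Theta,\hat\theta,F)$, which are $\lea1$ in $\cM$. Each term of $\hat G_i$ has exactly one factor in $\cG$, and each term of $\hat f_2$ has two. So \eqref{prod} gives
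\begin{equation}\label{nl}
\|\hat G_1\|_\cG+\|\hat G_2\|_\cG+\|\hat f_2\|_\cY\lea\tau^\sigma .
\end{equation}
Lemma \ref{flow} also gives $\|F-F'\|_\cM\lea\tau^{1/2}\tn{U-U'}$. By the same count, the differences of these terms at $U$ and $U'$ are $\lea\tau^\sigma\tn{U-U'}$. Likewise, their derivatives at $U$ in a direction $Z$ are $\lea\tau^\sigma\tn Z$.

Let $\Phi(U)$ solve the linear equations \eqref{pert}, with right sides computed from $U$ and initial value $(u_0,0)$. Proposition \ref{lin} applies, and $C\tau^{\sigma-N\eta}\le CT^{\sigma/4}\tau^{\sigma/2}$. For small $T$, therefore, $\Phi$ maps $\mathcal B$ into itself, and
\begin{equation}\label{contr}
\tn{\Phi(U)-\Phi(U')}\le\tfrac12\tn{U-U'},\qquad\tn{D\Phi(U)Z}\le\tfrac12\tn Z .
\end{equation}
The same holds on every shorter time interval. The fixed point $U$ gives a regular solution with $\Theta/2\le\theta\le2\Theta$.

\subsection{Uniqueness}
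Let $(u',\theta')$ be any regular solution on $(0,T]$, and put $\phi'=\theta'-\Theta$ and $U'=(u',\phi')$. Constants may now depend on this solution. The function $\phi'$ solves \eqref{L2} with zero initial value and
\[
a=k(1+\nu)\int_0^1(\Theta+\xi\phi')^\nu\,d\xi,\qquad G=k(B'-I)\nabla(\theta')^{1+\nu},\qquad f=f_2' .
\]
By \eqref{class} and Lemma \ref{flow}, these satisfy \eqref{adm}. Thus $\|\hat\phi'\|_\cX\lea\tau^\sigma$. Then \eqref{nl} holds for $U'$, and Proposition \ref{lin} gives $\|\hat u'-\hat u_\fc\|_\cX\lea\tau^\sigma$. So $U'\in\mathcal B$ on a short time interval, and $U'=U$ there.

Suppose now that $U'=U$ on $(0,t_1]$, with $0<t_1<T$. Consider $Z=U'-U$ on $(0,t_1+h]$. By \eqref{class}, $\tn Z$ is bounded independently of $h$. In each chart, $\hat Z$ vanishes outside a final time interval of length at most $h/t_1$. For a spatial cutoff $\chi$ between $\Omega$ and $\Omega^*$, this gives $\|\nabla(\chi\hat Z)\|_{L^2L^2}\le Ch\tn Z$. By \eqref{interp},
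\[
[\hat Z]+\|F'-F\|_{L^\infty}\le Ch^{1/6}\tn Z,
\]
with $C$ depending on $t_1$.

Expand the right sides of \eqref{pert} to first order at $U$. Each term of the remainder has two factors among $\hat\phi'-\hat\phi$, $\nabla\hat Z$ and $F'-F$. The norms $\cG$ and $\cY$ differentiate at most one factor at a time. So at least one of these two is measured by $[\hat Z]+\|F'-F\|_{L^\infty}$, and the remainder is $O(h^{1/6}\tn Z)$. It vanishes on charts with $\tau\le t_1$. Proposition \ref{lin} and \eqref{contr} give
\[
\tn Z\le\big(\tfrac12+Ch^{1/6}\big)\tn Z .
\]
Hence $Z=0$ for small $h$. By continuity, $U'=U$ on $(0,T]$. This proves Theorem \ref{lagthm}.

\subsection{Proof of Theorem \ref{main}}
Since $|F-I|\le\frac12$, each $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\R^2$. By Lemma \ref{flow}, $\nabla F\in L^\infty_{loc}((0,T];L^4_{loc})$. So $(\rho_0/J,u,\theta)\circ X^{-1}$ is a strong solution of \eqref{ns}, with $\rho\circ X\asymp\rho_0$. Statement (1) and \eqref{temp} follow from $\theta\asymp\Theta$, Proposition \ref{back} and the boundedness of $\hat u$.

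If $\ell>0$, then $\rho_0\in L^1$. For almost every $t>0$, the fluxes in \eqref{lag} lie in $L^2$, $f_2\in L^1$, and $u$ is bounded with $\nabla u\in L^2$. We may therefore test the first equation with constants and with $u$, and the second with $1$. This shows that $\int\rho_0u$ and $\int\rho_0(c_v\theta+\frac12|u|^2)$ are constant for $t>0$. By dominated convergence they equal their initial values. \qed

\medskip
The approximations $\Theta_n$ do not depend on $b$ or $\epsilon$. For small $t$, \eqref{temp} therefore holds for one and the same solution with every admissible pair $(b,\epsilon)$. Letting $\epsilon\to0$ gives the rates in Remark \ref{ex}.

\end{document}
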